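\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\TT}{\mathbb T}
\newcommand{\er}{\mathbb R}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\vf}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Unions of Radon-Nikod\'ym compacta]{Unions of Radon-Nikod\'ym compacta\\ and the cardinal $\bb$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Avil\'es and Koszmider, the class of Radon-Nikod\'ym compacta is not closed under continuous images. We show that it is not even closed under unions of two sets, which answers a question going back to Namioka. Our example is constructed in ZFC and has weight $\bb$, the least possible. It follows that $\bb$ is also the least weight of a counterexample to the continuous image problem, and that the class is not closed under closed convex hulls. A second example answers a question of Argyros: there is a Radon-Nikod\'ym compactum that embeds into no space of measures on a scattered compactum. Both spaces are obtained by splitting points over a scattered base.
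\end{abstract}

\maketitle

\section{Introduction}

Namioka \cite{Na87} called a compact space Radon-Nikod\'ym (RN) if it embeds into the dual of an Asplund space, taken with the $weak^\ast$ topology. We shall only use his intrinsic description of these spaces. Recall that a metric $d$ \emph{fragments} a topological space if every nonempty subset has nonempty relatively open subsets of arbitrarily small $d$-diameter.

\begin{theorem}[Namioka \cite{Na87}]\label{namioka}
A compact space $K$ is RN if and only if it is fragmented by a metric which is lower semicontinuous on $K\times K$.
\end{theorem}

Scattered compacta and Eberlein compacta are RN, and the class is stable under closed subspaces, finite topological sums and countable products. Its stability under continuous images was disproved by Avil\'es and Koszmider \cite{AK13}. The following questions are among those recorded as open in the introduction of their paper.

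\begin{enumerate}[(1)]
\item Is a compact space RN if it is the union of two closed RN subspaces?
\item Is $\bb$ the least weight of a continuous image of an RN compactum which is not RN?
\item Is the closed convex hull of an RN compactum, when compact, again RN?
\item Does every RN compactum embed into the space $P(S)$ of Radon probability measures on some scattered compactum $S$?
\end{enumerate}

Here $\bb$ is the least size of a subset of $\omega^\omega$ which is unbounded with respect to eventual domination.

Question (1) goes back to \cite{Na87}. A union of two compacta is an at most two-to-one image of their topological sum, so this is a very restricted case of the continuous image problem. Matou\v{s}kov\'a and Stegall \cite{MS01} gave a positive answer in several situations, for instance when the intersection of the two subspaces is metrizable, scattered or $G_\delta$. Concerning (2), Avil\'es \cite{Av05} proved that a continuous image of an RN compactum is RN whenever its weight is less than $\bb$. The ZFC example of \cite{AK13} has weight $\cc$. Examples of weight $\omega_1$ were obtained from $\diamondsuit$ in \cite{AK13} and from a parametrized diamond principle by Mart\'inez-Celis and Morawski \cite{MM25}. Question (4) is due to Argyros, see \cite{AK10}.

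We answer all four questions in ZFC. The first three are settled by our main result, already for $r=2$.

\begin{theorem}\label{main}
For every integer $r\ge 2$ there is a compact space of weight $\bb$ which is the union of $r$ closed RN subspaces but is not the union of $r-1$ such subspaces. In particular, the union of two RN compacta need not be RN.
\end{theorem}

We work with Koszmider's split compacta, as presented by Avil\'es, Mart\'inez-Cervantes and Plebanek \cite[Section 7]{AMP21}. They show that a split space is weakly Radon-Nikod\'ym by inspecting its splitting functions: if independence is scarce among these functions, then their compositions with countably many functions on the fibre form a suitable separating family. Section \ref{split} contains a counterpart of this idea for RN compacta. We apply it to one family of splitting functions in $r$ different ways, composing with different functions on the fibre. Each way works on one closed part of the space, and no choice works on the whole of it.

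In Section \ref{ladders} we build an almost disjoint family of size $\bb$ with a guessing property, using a colouring theorem of Moore \cite{Mo06}. Theorem \ref{main} is proved in Section \ref{unions}. The way in which metrics are destroyed there, by lower semicontinuity and the triangle inequality along chains of short steps, comes from \cite{AK13}; as in \cite{MM25}, it is enough to succeed at infinitely many scales. There are two new points. Our chains consist of isolated points of the fibre, so that every second step can be collapsed continuously. Moreover, our splitting functions need only an upper bound for the data attached to a metric, rather than their exact value, and this is what brings the weight down to $\bb$. Section \ref{images} deduces the answers to (2) and (3). The final section treats (4) by another application of the criterion from Section \ref{split}.

\section{Split compacta over scattered spaces}\label{split}

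All compact spaces are Hausdorff. The following form of resolution is taken from Koszmider \cite{Ko16}; see also \cite[Definition 7.2]{AMP21}.

\begin{definition}\label{split:1}
Let $Y$ be a compact space, let $B\sub Y$ and let $M$ be a metrizable compactum. Suppose that $h_x:Y\sm\{x\}\to M$ is continuous for every $x\in B$. The \emph{split space} induced by these functions is
\[ K=\{(y,v)\in Y\times M^B: v(x)=h_x(y)\mbox{ for all } x\in B\sm\{y\}\}.\]
We write $\pi_x(y,v)=v(x)$.
\end{definition}

The set $K$ is closed in $Y\times M^B$, hence compact. Exactly one point of $K$ lies over each $y\in Y\sm B$. The set of points lying over $x\in B$ is mapped homeomorphically onto $M$ by $\pi_x$, and all the other coordinates are constant on it.

The next lemma plays the role of \cite[Theorem 7.5]{AMP21}, with the absence of independent sequences replaced by equicontinuity on fibres.

\begin{lemma}\label{split:2}
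Let $p:K\to S$ be a continuous map between compact spaces, where $S$ is scattered. Let $\cF_n$, $n<\omega$, be families of continuous scalar functions on $K$, bounded by $1$. Suppose that for every $s\in S$
\begin{enumerate}[(i)]
\item $\bigcup_n\cF_n$ separates the points of $p^{-1}(s)$;
\item each $\cF_n$ is equicontinuous on $p^{-1}(s)$.
\end{enumerate}
Then $K$ is RN.
\end{lemma}

\begin{proof}
Put $d_0(y,y')=0$ if $p(y)=p(y')$ and $d_0(y,y')=1$ otherwise. Then
\[ d(y,y')=d_0(y,y')+\sup\{2^{-n}|f(y)-f(y')|: n<\omega,\ f\in\cF_n\}\]
is a lower semicontinuous pseudometric, and it is a metric by $(i)$. By $(ii)$, each point of a fibre has neighbourhoods in that fibre of arbitrarily small $d$-diameter. Given a nonempty $A\sub K$, take an isolated point $s$ of $p[A]$. The set $A\cap p^{-1}(s)$ is nonempty and open in $A$, so $A$ has nonempty relatively open subsets of arbitrarily small diameter. Now apply Theorem \ref{namioka}.
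\end{proof}

\section{An almost disjoint family of size $\bb$}\label{ladders}

We need the following ZFC theorem, which Moore proved even for $\omega_1$ colours.

\begin{theorem}[Moore \cite{Mo06}]\label{moore}
For every nonempty countable set $\Lambda$ there is a function $c:\{(\xi,\alpha):\xi<\alpha<\omega_1\}\to\Lambda$ with the following property. If $X,X'\sub\omega_1$ are uncountable and $\lambda\in\Lambda$, then $c(\xi,\alpha)=\lambda$ for some $\xi\in X$ and $\alpha\in X'$ with $\xi<\alpha$.
\end{theorem}

Below, functions from an unbounded family are used to select finite subsets of countable ordinals, a device familiar from Todorcevic \cite{To89}. The colouring makes the selections of different functions almost disjoint.

\begin{proposition}\label{ladders:1}
Let $E$ be a countably infinite set. There are a set $B$ of size $\bb$ and, for each $x\in B$, a function $f_x\in\omega^\omega$ and pairwise disjoint countable sets $C_{x,e}\sub\omega_1$, $e\in E$, such that
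\begin{enumerate}[(i)]
\item writing $C_x=\bigcup_{e\in E}C_{x,e}$, the set $C_x\cap C_y$ is finite whenever $x\neq y$;
\item for all uncountable sets $X_e\sub\omega_1$ ($e\in E$), every infinite $A\sub\omega$ and every $m:A\to\omega$, there is $x\in B$ such that $C_{x,e}\cap X_e$ is infinite for all $e\in E$, and $f_x(n)\ge m(n)$ for infinitely many $n\in A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an unbounded family $F\sub\omega^\omega$ of size $\bb$ consisting of increasing functions, and take $c$ from Theorem \ref{moore} for $\Lambda=\omega^{<\omega}\times E$. For every nonzero limit $\alpha<\omega_1$ fix an increasing sequence $(\alpha_k)_k$ cofinal in $\alpha$ and an injection $\nu_\alpha:\alpha\to\omega$. Let $B$ be the set of all pairs $x=(\alpha,f)$, where $\alpha$ is such an ordinal and $f\in F$. Put $f_x=f$ and
\[ C_{x,e}=\bigcup_{k<\omega}\{\xi\in[\alpha_k,\alpha): c(\xi,\alpha)=(f|k,e)\mbox{ and }\nu_\alpha(\xi)\le f(k)\}.\]
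For a fixed $x$ these sets are pairwise disjoint, since the colour of $(\xi,\alpha)$ determines $e$.

Each $k$ contributes only finitely many points to $C_x$, all of them in $[\alpha_k,\alpha)$. Hence $C_x\cap\gamma$ is finite for $\gamma<\alpha$, which gives $(i)$ for pairs with different first coordinates. If $x=(\alpha,f)$ and $y=(\alpha,g)$ with $f\ne g$, then every point of $C_x\cap C_y$ is contributed by one of the finitely many $k$ with $f|k=g|k$. This proves $(i)$.

Let now $X_e$, $A$ and $m$ be as in $(ii)$.
\medskip

\noindent{\sc Claim 1.} There is a nonzero limit $\alpha<\omega_1$ such that for all $e\in E$, $\lambda\in\Lambda$ and $\gamma<\alpha$, some $\xi\in X_e\cap[\gamma,\alpha)$ satisfies $c(\xi,\alpha)=\lambda$.
\medskip

For $\gamma<\omega_1$ let $N(e,\lambda,\gamma)$ be the set of those $\beta<\omega_1$ for which no $\xi\in X_e\cap[\gamma,\beta)$ satisfies $c(\xi,\beta)=\lambda$. This set is countable, for otherwise the pair $X_e\sm\gamma$, $N(e,\lambda,\gamma)$ would contradict Theorem \ref{moore}. So there is $h(\gamma)<\omega_1$ with $N(e,\lambda,\gamma)\sub h(\gamma)$ for all $e$ and $\lambda$. Any nonzero countable limit ordinal closed under $h$ is as required.
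\medskip

\noindent{\sc Claim 2.} For every $\sigma:\omega^{<\omega}\to\omega$ there is $f\in F$ such that $f(k)\ge\sigma(f|k)$ for infinitely many $k$.
\medskip

Otherwise $F$ is covered by the countably many sets
\[ \{f\in\omega^\omega: t\sub f \mbox{ and } f(k)<\sigma(f|k)\mbox{ for all }k\ge|t|\},\qquad t\in\omega^{<\omega}.\]
Each of them consists of branches of a finitely branching tree, so it is pointwise bounded. Thus $F$ is bounded, a contradiction.
\medskip

Take $\alpha$ from Claim 1 and enumerate $E=\{e_i:i<\omega\}$. For $k<\omega$ let $n_k$ be the least element of $A$ with $n_k\ge k$. For $t\in\omega^k$ and $i\le k$ choose $\xi(t,i)\in X_{e_i}\cap[\alpha_k,\alpha)$ with $c(\xi(t,i),\alpha)=(t,e_i)$, and put
\[\sigma(t)=\max\big(\{m(n_k)\}\cup\{\nu_\alpha(\xi(t,i)): i\le k\}\big).\]
Take $f$ from Claim 2 and let $x=(\alpha,f)$. For each of the infinitely many $k$ with $f(k)\ge\sigma(f|k)$ we have $f(n_k)\ge f(k)\ge m(n_k)$, and $\xi(f|k,i)\in C_{x,e_i}\cap X_{e_i}$ for all $i\le k$. Points $\xi(f|k,i)$ with different $k$ are different, as they have different colours. This proves $(ii)$.
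\end{proof}

\section{Unions of Radon-Nikod\'ym compacta}\label{unions}

Fix $r\ge 2$, identified with $\{0,\ldots,r-1\}$. We first describe the fibre. For $n\ge 1$ and $0\le j\le 2n$ let $v_{n,j}=(\frac{j}{2n},\frac1n)$, and put
\[ M=([0,1]\times\{0\})\cup\{v_{n,j}: n\ge 1,\ 0\le j\le 2n\}.\]
This is a compact subset of $[0,1]^2$ in which every $v_{n,j}$ is isolated. Let
\[E=\{(n,j): n\ge 1,\ 1\le j\le 2n\}.\]
We think of $e=(n,j)$ as an edge with ends $e^0=v_{n,j-1}$ and $e^1=v_{n,j}$. Choose pairs $(a_n,b_n)$ of distinct elements of $r$ so that every such pair occurs for infinitely many $n$. The \emph{type} $\chi(e)$ of $e=(n,j)$ is $a_n$ if $j$ is odd and $b_n$ if $j$ is even. Note that two different edges of the same type have no common end.

Apply Proposition \ref{ladders:1} to $E$. We topologize the disjoint union $\omega_1\cup B$ by making the points of $\omega_1$ isolated and taking the sets $\{x\}\cup C$, with $C$ cofinite in $C_x$, as basic neighbourhoods of $x\in B$. By almost disjointness this is a locally compact Hausdorff space. Its one-point compactification $S=\omega_1\cup B\cup\{\infty\}$ is scattered.

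Put $Z=r\times 2^\omega$ and let
\[ Y=(\omega_1\times Z)\cup B\cup\{\infty\}\]
be obtained from $S\times Z$ by collapsing $\{s\}\times Z$ to a point for each $s\in B\cup\{\infty\}$. Thus $Y$ is a zero-dimensional compactum in which every $\xi<\omega_1$ has been replaced by $r$ clopen Cantor sets $Z_{\xi,a}=\{\xi\}\times\{a\}\times 2^\omega$, $a<r$.

For $x\in B$ we define $h_x:Y\sm\{x\}\to M$ as follows. If $\xi\in C_{x,e}$, where $e=(n,j)$, then
\begin{equation}\label{hx}
h_x(\xi,a,z)=\begin{cases} e^1 & \mbox{if } a=\chi(e)\mbox{ and } z(f_x(n))=1,\\ e^0&\mbox{otherwise.}\end{cases}
\end{equation}
Outside the clopen set $\{x\}\cup(C_x\times Z)$ we let $h_x=(0,0)$. Then $h_x$ is locally constant.

Let $K$ be the induced split space and let $p:K\to S$ be the natural map. The weight of $K$ is $\bb$, because $K\sub Y\times M^B$ and $K$ maps onto $S$. We identify $p^{-1}(\xi)$ with $\{\xi\}\times Z$. For $x\in B$ and $w\in M$ we write $[x,w]$ for the point of $p^{-1}(x)$ at which $\pi_x$ equals $w$. The fibre over $\infty$ is a singleton. Clearly, $K$ is the union of the closed sets
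\[ K_a=K\sm\bigcup\{Z_{\xi,b}:\xi<\omega_1,\ b\neq a\},\qquad a<r,\]
so Theorem \ref{main} follows from the next two propositions.

\begin{proposition}\label{unions:1}
Every $K_a$ is RN.
\end{proposition}

\begin{proof}
Let $\rho:M\to M$ send $e^1$ to $e^0$ for every edge $e$ of type $a$ and fix all other points. It moves $v_{n,j}$ by at most $1/(2n)$, so it is continuous. As edges of type $a$ have no common ends, two distinct points have the same image under $\rho$ exactly when they are the ends of such an edge.

Let $u_1,u_2$ be the coordinate functions of $M$. Consider the following countably many families of continuous functions on $K_a$:
\begin{align*}
\cF_i&=\{u_i\circ\rho\circ\pi_x: x\in B\}, && i=1,2;\\
\cG_{e,m}&=\{1_{\{e^1\}}\circ\pi_x: x\in B,\ f_x(n)=m\}, && e=(n,j),\ \chi(e)=a,\ m<\omega;\\
\cH_W&=\{1_{\{\xi\}\times W}:\xi<\omega_1\}, && W\sub Z\mbox{ clopen}.
\end{align*}
We check the assumptions of Lemma \ref{split:2} for $p|K_a$.

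On the fibre over $x\in B$ each family has at most one nonconstant restriction. Two points of this fibre which are not separated by $\cF_1\cup\cF_2$ are of the form $[x,e^0]$, $[x,e^1]$ for some $e=(n,j)$ of type $a$, and these are separated by $\cG_{e,f_x(n)}$.

The fibre over $\xi<\omega_1$ is $Z_{\xi,a}$, and its points are separated by the families $\cH_W$. Each $\cH_W$ has at most two different restrictions to it. By \eqref{hx}, the map $\pi_x$ is constant on $Z_{\xi,a}$ unless $\xi\in C_{x,e}$ for some $e=(n,j)$ of type $a$, in which case it is given by $z\mapsto e^{z(f_x(n))}$. In both cases $\rho\circ\pi_x$ is constant on $Z_{\xi,a}$, and so are all members of $\cF_1\cup\cF_2$. Finally, since edges of type $a$ have no common ends, a member of $\cG_{e,m}$ is either constant on $Z_{\xi,a}$ or equal there to $z\mapsto z(m)$. Hence all our families are equicontinuous on $Z_{\xi,a}$.
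\end{proof}

\begin{proposition}\label{unions:2}
The space $K$ is not the union of $r-1$ closed RN subspaces.
\end{proposition}

\begin{proof}
Suppose that such a cover exists. For every $\xi<\omega_1$ and $a<r$, some member of the cover contains a nonempty open subset of $Z_{\xi,a}$. For a given $\xi$, one member must serve two values of $a$. Hence there are a closed RN subspace $N\sub K$, distinct $a,b<r$ and an uncountable $X\sub\omega_1$ such that $N$ contains nonempty open subsets of both $Z_{\xi,a}$ and $Z_{\xi,b}$ for all $\xi\in X$. Let $d$ be a lower semicontinuous metric fragmenting $N$, and let $A=\{n\ge 1:(a_n,b_n)=(a,b)\}$.

By a cylinder of length $l$ in a copy of $2^\omega$ we mean a set obtained by fixing the coordinates $0,\ldots,l-1$. Let $n\in A$. By fragmentability, for every $\xi\in X$ each of the sets $Z_{\xi,a}$, $Z_{\xi,b}$ contains a cylinder which lies in $N$ and has $d$-diameter at most $1/n^2$. Choose $m(n)<\omega$ and an uncountable $X_n\sub X$ so that for $\xi\in X_n$ both cylinders have length at most $m(n)$.

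Apply Proposition \ref{ladders:1}$(ii)$ to $A$ and $m$, with $X_{(n,j)}=X_n$ for $n\in A$ and $X_{(n,j)}=\omega_1$ for $n\notin A$. Let $x\in B$ be the resulting point.
\medskip

\noindent{\sc Claim.} Suppose that $n\in A$ and $f_x(n)\ge m(n)$. Then for every edge $e=(n,j)$ the points $[x,e^0]$ and $[x,e^1]$ belong to $N$, and their $d$-distance is at most $1/n^2$.
\medskip

Take distinct $\xi_0,\xi_1,\ldots\in C_{x,e}\cap X_n$. Since $\chi(e)\in\{a,b\}$, the set $Z_{\xi_k,\chi(e)}$ contains one of the cylinders chosen for $n$ and $\xi_k$. This cylinder does not fix the coordinate $f_x(n)$. So by \eqref{hx} it contains points $y_k^0,y_k^1$ with $\pi_x(y_k^i)=e^i$. These points lie in $N$ and $d(y^0_k,y^1_k)\le 1/n^2$. Every cluster point of $(y_k^i)_k$ lies over $x$ and is mapped to $e^i$ by $\pi_x$; therefore $y_k^i\to[x,e^i]$. The Claim follows because $N$ is closed and $d$ is lower semicontinuous.
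\medskip

Adding up over the $2n$ edges $(n,j)$, we get
\[ d([x,v_{n,0}],[x,v_{n,2n}])\le 2/n\]
for infinitely many $n$. Along these $n$ the two points converge to $[x,(0,0)]$ and $[x,(1,0)]$, respectively. The limits are distinct points of $N$, yet their distance is $0$ by lower semicontinuity. This is a contradiction.
\end{proof}

\begin{remark}
For $r=2$ the intersection $K_0\cap K_1$ is the one-point compactification of a topological sum of copies of $M$, so it is uniform Eberlein. Thus metrizability of the intersection in the theorem of Matou\v{s}kov\'a and Stegall cannot be relaxed to this property. Note also that the components of $K$ are points and arcs. No example can be zero-dimensional, since zero-dimensional continuous images of RN compacta are RN (see \cite{Ar02}).
\end{remark}

\section{Continuous images and convex hulls}\label{images}

In this section $K=K_0\cup K_1$ is the space constructed above for $r=2$. It is a continuous image of the topological sum of $K_0$ and $K_1$, which together with \cite{Av05} already answers question (2). As in \cite{AK13} and \cite{MM25}, the domain can also be made zero-dimensional.

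\begin{proposition}\label{images:1}
The space $K$ is a continuous image of a zero-dimensional RN compactum of weight $\bb$.
\end{proposition}

\begin{proof}
Let $q:2^\omega\to[0,1]$ be the binary expansion map. For $e\in E$ choose $w_e\in 2^\omega$ such that $q(w_e)$ is the first coordinate of $e^0$. Fix a bijection $\eta:E\times 2\to\{1/k:k\ge 1\}$ and put
\[ \tilde e^{\,i}=(w_e,\eta(e,i)),\qquad \widetilde M=(2^\omega\times\{0\})\cup\{\tilde e^{\,i}: e\in E,\ i<2\}.\]
Then $\widetilde M$ is a zero-dimensional metrizable compactum. The formulas $(w,0)\mapsto(q(w),0)$ and $\tilde e^{\,i}\mapsto e^i$ define a continuous surjection $\widetilde M\to M$. Define $\tilde h_x:Y\sm\{x\}\to\widetilde M$ like $h_x$, with $\tilde e^{\,i}$ in place of $e^i$ and $((0,0,\ldots),0)$ in place of $(0,0)$. The induced split space $\widetilde K$ is zero-dimensional, has weight $\bb$, and maps onto $K$ coordinatewise.

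In $\widetilde M$ no two edges have a common end, and the map $\rho$ which sends every $\tilde e^{\,1}$ to $\tilde e^{\,0}$ and fixes the other points is continuous. Form the three kinds of families from the proof of Proposition \ref{unions:1}, now with $e$ ranging over all of $E$ and with $(u_i)$ a sequence of continuous functions $\widetilde M\to[0,1]$ separating points. Fibres over $B$ are handled as before. On a fibre $\{\xi\}\times Z$, the members of $\cF_i$ are constant, while a member of $\cG_{e,m}$ is either $0$ or the characteristic function of $\{(\xi,\chi(e),z): z(m)=1\}$. So $\widetilde K$ is RN by Lemma \ref{split:2}.
\end{proof}

\begin{corollary}\label{images:2}
The cardinal $\bb$ is the least weight of
\begin{enumerate}[(i)]
\item a compact space which is the union of two closed RN subspaces but is not RN;
\item a continuous image of an RN compactum which is not RN;
\item a zero-dimensional RN compactum having a continuous image which is not RN.
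\end{enumerate}
In particular, examples of weight $\omega_1$ exist if and only if $\bb=\omega_1$.
\end{corollary}

\begin{proof}
Examples of weight $\bb$ are given by Theorem \ref{main} and Proposition \ref{images:1}. Smaller ones are excluded by the theorem of Avil\'es \cite{Av05} quoted in the introduction, since continuous maps between compacta do not increase weight.
\end{proof}

\begin{corollary}\label{images:3}
There is a $weak^\ast$ compact subset of a dual Banach space which is RN, while its $weak^\ast$ closed convex hull is not.
\end{corollary}

\begin{proof}
Identify $K$ with the set of Dirac measures in $C(K)^\ast$ and consider
\[ D=(K_0\times\{-1,1\})\cup(K_1\times\{-2,2\})\sub C(K)^\ast\oplus\er.\]
This is a topological sum of four RN compacta, and its convex hull contains $K\times\{0\}$.
\end{proof}

\section{Measures on scattered compacta}\label{measures}

If $S$ is a scattered compactum then $C(S)$ is an Asplund space, so every closed subspace of $P(S)$ is RN. Question (4) asks for the converse. Our counterexample is obtained by splitting points into circles, as in the Filippov spaces of \cite[Example 7.6]{AMP21}, except that the splitting is done recursively and each circle is attached to the earlier ones by rotations. The base is a locally compact refinement of $I=[0,1]$, built in the manner of van Douwen \cite{vD92}.

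Let $\TT$ be the unit circle in the complex plane. Let $\mathcal K(\TT)$ be the compact metrizable space of its closed subsets, with $\emptyset$ as an isolated point, and put $H=\mathcal K(\TT)^\omega$. Enumerate $I=\{t_\alpha:\alpha<\cc\}$ without repetitions and write $I_\alpha=\{t_\beta:\beta<\alpha\}$. List all functions from countable subsets of $I$ into $H$ as $\vf_\alpha:D_\alpha\to H$, $\alpha<\cc$, each of them cofinally often.

We define recursively a topology on $I$, finer than the Euclidean one, compact open sets $U_\alpha$ with $t_\alpha\in U_\alpha\sub I_{\alpha+1}$, and functions $g_\alpha:U_\alpha\to\TT$ such that $g_\alpha(t_\alpha)=1$ and every quotient $g_\alpha/g_\beta$ is continuous on $U_\alpha\cap U_\beta$. All the sets $I_\alpha$ will be open, so the topology will be locally compact and scattered, hence zero-dimensional.

At step $\alpha$, let $Q_\alpha$ be the set of $h\in H$ such that $(t_\alpha,h)$ lies in the closure of the graph of $\vf_\alpha$, where $I$ carries the Euclidean topology. If $D_\alpha\not\sub I_\alpha$ or $Q_\alpha=\emptyset$, we make $t_\alpha$ isolated and put $U_\alpha=\{t_\alpha\}$. Otherwise $t_\alpha\notin D_\alpha$. As $Q_\alpha\times\TT$ is separable and metrizable, we can then find distinct points $d_k=t_{\beta_k}\in D_\alpha$ with $|d_k-t_\alpha|\to 0$, and $\theta_k\in\TT$, such that
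\begin{equation}\label{cluster}
\mbox{every point of $Q_\alpha\times\TT$ is a cluster point of } (\vf_\alpha(d_k),\theta_k)_k.
\end{equation}
Choose pairwise disjoint compact open sets $V_k$ with $d_k\in V_k\sub U_{\beta_k}$, whose Euclidean diameters tend to $0$. Take the sets $\{t_\alpha\}\cup\bigcup_{k\ge l}V_k$ as basic neighbourhoods of $t_\alpha$, and let $U_\alpha$ be the one with $l=0$. Put $g_\alpha=\theta_kg_{\beta_k}$ on $V_k$. For $\beta<\alpha$ the set $U_\alpha\cap U_\beta$ is covered by the $V_k$, so $g_\alpha/g_\beta$ is continuous on it. This completes the recursion.

We topologize the set $I\times\TT$ by requiring, for every $\alpha$, that $U_\alpha\times\TT$ be open and that $(t,z)\mapsto(t,g_\alpha(t)z)$ map it homeomorphically onto the topological product of $U_\alpha$ and $\TT$. These requirements are compatible, by continuity of the quotients $g_\alpha/g_\beta$. The resulting space is locally compact and Hausdorff. Let $L$ be its one-point compactification, and write $\TT_t=\{t\}\times\TT$.

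\begin{lemma}\label{measures:1}
For every sequence of closed sets $A_n\sub L$ there is $t\in I$ such that each $A_n$ either contains $\TT_t$ or is disjoint from it.
\end{lemma}

\begin{proof}
Define $\vf:I\to H$ by $\vf(t)=(\{z:(t,z)\in A_n\})_n$. Take a countable $D\sub I$ such that the graph of $\vf|D$ is dense in the graph of $\vf$, for the Euclidean topology on $I$. Since $\cc$ has uncountable cofinality, there is $\alpha$ with $\vf_\alpha=\vf|D$ and $D\sub I_\alpha$. Then $\vf(t_\alpha)\in Q_\alpha$.

Suppose that $(t_\alpha,z)\in A_n$ and let $\theta\in\TT$. By \eqref{cluster}, along a subsequence we have $\vf(d_k)\to\vf(t_\alpha)$ and $\theta_k\to\theta$. Along this subsequence there are $z_k\to z$ with $(d_k,z_k)\in A_n$ for large $k$. As $g_\alpha(d_k)z_k=\theta_kz_k\to\theta z$, these points converge in $L$ to $(t_\alpha,\theta z)$. Hence $\TT_{t_\alpha}\sub A_n$.
\end{proof}

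\begin{theorem}\label{measures:2}
The space $L$ is RN. If $S$ is a scattered compactum, then every continuous map $J:L\to(C(S)^\ast,weak^\ast)$ is constant on some circle $\TT_t$. In particular, $L$ does not embed into $P(S)$.
\end{theorem}

\begin{proof}
The space $L$ projects continuously onto the one-point compactification of $I$ with its new topology, which is scattered. The function equal to $g_\alpha(t)z$ on $U_\alpha\times\TT$ and to $0$ elsewhere is continuous on $L$. Its restriction to a circle is either $0$ or a rotation, and it is injective on $\TT_{t_\alpha}$. So $L$ is RN by Lemma \ref{split:2}.

Let $J$ be as above; we use real scalars. The range of $J$ is $weak^\ast$ compact, hence bounded. The formulas $R_s(t,z)=(t,\exp(is)z)$ and $R_s(\infty)=\infty$ define a continuous action of $\er$ on $L$. For $k\ge 1$ consider the $weak^\ast$ integral
\[ J_k(y)=\int_0^{2\pi}J(R_sy)\cos ks\;{\rm d}s.\]
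Each $J_k$ is $weak^\ast$ continuous, so the sets $\{y:\|J_k(y)\|\le q\}$, with $q$ rational, are closed. By Lemma \ref{measures:1} there is a circle $\TT_t$ on which all the functions $\|J_k(\cdot)\|$ are constant.

Fix $y\in\TT_t$ and $k\ge 1$. Put $\mu=J_k(y)$ and $\nu=\int_0^{2\pi}J(R_sy)\sin ks\;{\rm d}s$. Then $J_k(R_sy)=\mu\cos ks+\nu\sin ks$, so there is $C\ge 0$ such that
\begin{equation}\label{euclid}
\|a\mu+b\nu\|=C\sqrt{a^2+b^2}\quad\mbox{for all } a,b\in\er.
\end{equation}
We claim that $\mu=\nu=0$. Radon measures on scattered compacta are purely atomic \cite{Ru57}, so otherwise there is $w\in S$ with $(\mu(\{w\}),\nu(\{w\}))\neq(0,0)$. Then
\[ \|a\mu+b\nu\|=|a\mu(\{w\})+b\nu(\{w\})|+|a\mu+b\nu|(S\sm\{w\}).\]
Both summands are convex functions of $(a,b)$, and the first one is not differentiable at any point of a certain line. Their sum is therefore not differentiable there either, which contradicts \eqref{euclid}.

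Thus, for each $u\in C(S)$, all Fourier coefficients of positive order of the continuous function $s\mapsto\langle J(R_sy),u\rangle$ vanish. Hence $J$ is constant on $\TT_t$.
\end{proof}

\end{document}
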